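\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{notnonly}{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ade}{\mathbb A}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Am}{\mathcal A}
\newcommand{\KK}{\mathcal K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\inv}{^{-1}}
\newcommand{\vt}{\mathbin{\overline\otimes}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}

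\begin{document}

\title[Amenability of Hecke algebras]
{Amenability of Hecke algebras and the coadjoint action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 22D25; Secondary 46L10, 46L55, 20C08}
\keywords{Hecke algebra, injective von Neumann algebra,
nuclear $C^*$-algebra, coadjoint action}

\begin{abstract}
We determine when the operator algebras of a linear group in
characteristic zero, and of the associated Hecke pairs, are amenable.
Let $G$ be any closed subgroup of $\GL(d,\Ade)$, where $\Ade$ is the
ring of adeles of $\Q$. The main theorem says that the group von
Neumann algebra of $G$ is injective if and only if the coadjoint action
of $G$ is amenable. The full and reduced group $C^*$-algebras are
nuclear if and only if $G$ is amenable modulo the closed subgroup
generated by its unipotent one-parameter subgroups. For totally
disconnected $G$ the same criteria hold for each individual Hecke
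algebra. The examples include $\Q^2\rtimes\Delta$ for every subgroup
$\Delta$ of $\GL(2,\Q)$, and the rational points of every connected
linear algebraic group.
\end{abstract}

\maketitle

\section*{Introduction}

If $\Gamma$ is a subgroup of $\GL(d,\Q)$ and
$\Lambda=\Gamma\cap\GL(d,\Z)$, then $(\Gamma,\Lambda)$ is a Hecke pair.
Its Hecke algebra is a corner in the convolution algebra of the closure
of $\Gamma$ in $\GL(d,\Ade_f)$, where $\Ade_f$ denotes the finite
adeles. The algebra of Bost and Connes \cite{bc} is of this kind, and so
are most of its successors.

Kaliszewski, Landstad and Quigg \cite{klq2} studied pairs
$(N\rtimes Q,M\rtimes R)$. For $R$ normal in $Q$ they showed that the
Hecke $C^*$-algebra is Morita equivalent to a crossed product, which for
abelian $N$ comes from the action on the dual group of $N$. Normality
already fails for $\Q^2\rtimes\GL(2,\Q)$; groupoid models for some such
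pairs are given in \cite{lln}. One basic use of a crossed-product model
is to decide whether the algebra is amenable, that is, nuclear or
injective. Here we decide this for every $\Gamma<\GL(d,\Q)$, with no
semidirect decomposition and no normality assumption. The dual of the
Lie algebra takes over the role of the dual of $N$.

The question is part of an older one: for which locally compact groups
$G$ is the von Neumann algebra $L(G)$ injective, or $C^*(G)$ nuclear?
For discrete groups, and more generally for inner amenable groups, this
happens only when $G$ is amenable \cite{lance,lp}. For connected groups
it always happens \cite{connes}. Algebraic groups over local fields of
characteristic zero are even of type~I \cite{duflo,be}. Houdayer and
Raum \cite{hr} pointed out the lack of general criteria between these
extremes, and posed the problem for groups acting on trees. That case
was recently settled, for minimal actions, by Houdayer and Morando
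\cite{hm}, who note that no characterization is known in general.

We solve the problem for all closed subgroups $G$ of $\GL(d,\Ade)$.
This class contains every closed linear group over a local field of
characteristic zero. Write $\fg$ for the Lie algebra of $G$, and $G^+$
for the closed subgroup generated by the unipotent one-parameter
subgroups of $G$. Theorems~\ref{injective} and~\ref{nuclear} say that
\begin{align*}
L(G)\text{ is injective}
&\iff G\text{ acts amenably on }\fg^*,\\
C^*(G)\text{ is nuclear}
\iff C^*_r(G)\text{ is nuclear}
&\iff G/G^+\text{ is amenable}.
\end{align*}
For totally disconnected $G$, either property can be tested on the Hecke
algebra of any single compact open subgroup. For compactly generated
$G$, nuclearity is also equivalent to the existence of a cocompact
amenable subgroup, the property that appears in the type~I conjecture
of Caprace, Kalantar and Monod \cite{ckm}.

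Section~\ref{prelim} collects what we need about amenable actions. In
Section~\ref{groups} we show that, for compactly generated $G$, the
group $G^+$ is essentially algebraic and $G/G^+$ has small invariant
neighborhoods. The $p$-adic part of this follows the ideas of
\cite{gw,parreau}.

Section~\ref{crossed} reduces injectivity to amenability of the action
of $G/G^+$ on the center of $L(G^+)$. This adapts arguments of
Anantharaman-Delaroche \cite{ad1} and Lau and Paterson \cite{lp}, and
refines them to deal with corners.

The central step is in Section~\ref{orbits}, where we compare that
center with the space of coadjoint orbits of $G^+$. The induction is
modeled on Duflo's form of the Mackey machine \cite{duflo}. We do not
need a parametrization of the dual or an explicit Plancherel formula: at
the last stage of the induction a co-amenable normal subgroup acts
trivially on both spaces, and that is enough.

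The main theorems are proved in Section~\ref{main}, and
Section~\ref{examples} applies them. We make no claim about positive
characteristic, and the problem for general locally compact groups
remains open. Example~\ref{heis} shows that the coadjoint criterion is
false for $p$-adic Lie groups that are not linear.

\section{Preliminaries}
\label{prelim}

Locally compact groups are second countable, measure spaces are
standard, and actions on them are nonsingular. Inclusions between
measurable sets are understood modulo null sets.

For a compact subgroup $K$ of $G$, let $p_K\in L(G)$ be the projection
onto the $K$-fixed vectors. If $K$ is open, we also regard $p_K$ as an
element of $C^*(G)$. Suppose that $K$ is open, $\Gamma$ is dense in $G$,
and $\Lambda=\Gamma\cap K$. Then the Hecke algebra of
$(\Gamma,\Lambda)$ is $p_KC_c(G)p_K$. We call
\[
p_KC^*(G)p_K,\qquad p_KC^*_r(G)p_K,\qquad p_KL(G)p_K
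\]
its full $C^*$-algebra, reduced $C^*$-algebra and von Neumann algebra.
They do not change if $G$ is divided by a compact normal subgroup
contained in $K$, so they agree with the algebras defined from the
Schlichting completion \cite{klq1}.

Injectivity and nuclearity pass to corners, to ranges of conditional
expectations, and to closures of increasing unions. In particular they
pass from the algebras of $G$ to those of an open subgroup. A corner
$pMp$ is injective if and only if $cM$ is, where $c$ is the central
support of $p$. Every representation of a nuclear $C^*$-algebra
generates an injective von Neumann algebra.

An action of $G$ on $X$ is \emph{amenable} if there is an equivariant
conditional expectation $L^\infty(G\times X)\to L^\infty(X)$. By
\cite{aeg} this is equivalent to Zimmer's definition \cite{zimmer}. It
is also equivalent to amenability of the orbit equivalence relation
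together with amenability of almost every stabilizer. The union of the
amenable ergodic components is the largest invariant set on which the
action is amenable. We denote it by $\Am_G(X)$ or $\Am(X)$.

\begin{lem}\label{am}
Let $G$ act on $X$.
\begin{enumerate}
\item Amenability passes to closed subgroups. If $G$ is an increasing
union of open subgroups that act amenably, then $G$ acts amenably.
\item Let $X'\to X$ be an equivariant factor map. If $X$ is amenable,
so is $X'$. The converse holds if there is an equivariant conditional
expectation $L^\infty(X')\to L^\infty(X)$.
\item If $X\to T$ is an invariant Borel map with fibers $X_t$, then
$\Am(X)\cap X_t=\Am(X_t)$ for almost every $t$.
\item If $G'$ is a closed subgroup acting on $X'$, then
$\Am_G(G\times_{G'}X')=G\times_{G'}\Am_{G'}(X')$.
\item If $M$ is a closed normal subgroup and $G/M$ is amenable, then
$\Am_G(X)=\Am_M(X)$.
\item Let $N$ be a closed normal subgroup such that $X/N$ is standard
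and almost every stabilizer $N_x$ is amenable. Then $\Am_G(X)$ is the
inverse image of $\Am_{G/N}(X/N)$.
\end{enumerate}
\end{lem}

\begin{proof}
Items (i)--(v) are standard permanence properties; see
\cite{zimmer,aeg} and \cite[Chapters 3 and 5]{adr}. For (vi), the orbit
relation on $X$ is the pullback of the one on $X/N$, and the stabilizer
of $Nx$ in $G/N$ is $G_x/N_x$. Now use the characterization by relations
and stabilizers.
\end{proof}

\subsection*{Notation}
The letter $v$ runs over the places of $\Q$, with $\Q_\infty=\R$. For a
finite set $S$ of places, $\Q_S=\prod_{v\in S}\Q_v$. A \emph{subspace} of
a $\Q_S$-module is a submodule, and its dimension is the sum of the
dimensions of its components. We write $V^*$ for the Pontryagin dual of
$V$, with its Haar measure class. For a finite-dimensional
$\Q_S$-module, $V^*$ is equivariantly isomorphic to the linear dual.

\section{Groups}
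\label{groups}

\subsection{Algebraic groups}

Call a subgroup of $\GL(d,\Q_S)$ \emph{virtually algebraic} if it is open
and of finite index in $\prod_{v\in S}\mathbf H_v(\Q_v)$ for some
algebraic $\Q_v$-groups $\mathbf H_v$. Such a group contains every
unipotent element of that product, because unipotent one-parameter
groups are divisible. In particular it contains the \emph{unipotent
radical}, the product of the rational points of the unipotent radicals.

We use two theorems about these groups. First, orbits of rational points
are locally closed, and a surjective homomorphism of algebraic groups
maps the rational points onto an open subgroup of finite index
\cite{bs}. Second, $\mathbf H_v(\Q_v)$ is of type~I
\cite[Theorem~2]{be}, so a virtually algebraic group has a nuclear
$C^*$-algebra.

\begin{lem}\label{rigid}
Let $N$ and $H$ be virtually algebraic, with $N$ normal in $H$, and let
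$U$ be the unipotent radical of $N$. There is a normal subgroup $C$ of
$H$ such that $NC$ has finite index in $H$ and $[C,C]$ centralizes
$N/U$. If $N$ is Zariski connected, then $C$ itself centralizes $N/U$.
\end{lem}

\begin{proof}
Let $N^0$ be the Zariski identity component of $N$. Let $C$ consist of
the elements of $H$ that act trivially on both $N^0/U$ and $N/N^0$. A
connected algebraic group acts on a connected reductive group by inner
automorphisms, over the algebraic closure. Together with \cite{bs}, this
shows that $N^0C$ has finite index in $H$. Finally, any two
automorphisms of a group that are trivial on a given normal subgroup and
on the quotient commute with each other.
\end{proof}

\subsection{Unipotent subgroups}

Let $G$ be a closed subgroup of $\GL(d,\Ade)$. Let $\fg_v$ be the Lie
algebra of $G\cap\GL(d,\Q_v)$, and put
\[
\fg=\{(x_v)\in\mathrm M(d,\Ade): x_v\in\fg_v\text{ for all }v\}.
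\]
The group $G$ acts on $\fg$ by conjugation, and its action on $\fg^*$ is
the \emph{coadjoint action}. Open subgroups of $G$ have the same $\fg$.

Consider the nilpotent $x\in\fg_v$ for which $\exp(\Q_vx)\subset G$. Let
$\fn_v$ be their span, and let $N_v$ be the group generated by the
subgroups $\exp(\Q_vx)$. We define $G^+$ to be the closed subgroup
generated by all the $N_v$. It is normal in $G$.

\begin{lem}\label{plus}
The group $N_v$ is virtually algebraic and Zariski connected, with Lie
algebra $\fn_v$. Its normalizer in $\GL(d,\Q_v)$ is the stabilizer of
$\fn_v$.
\end{lem}

\begin{proof}
The space $\fn_v$ is invariant under $N_v$, so it is a Lie algebra. It
is the Lie algebra of the connected algebraic group $\mathbf N$
generated by the one-parameter groups in question. Taking a basis of
$\fn_v$ among their generators, we see that $N_v$ is open in
$\mathbf N(\Q_v)$. For $v=\infty$ it therefore has finite index.

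Let $v=p$. Being generated by unipotent groups, $\mathbf N$ is a
semidirect product $\mathbf S\ltimes\mathbf U$, with $\mathbf U$
unipotent and $\mathbf S$ semisimple with isotropic simple factors
$\mathbf S_i$. Let $S_i^+$ be the group generated by the unipotent
elements of $\mathbf S_i(\Q_p)$. It has finite index, is perfect, is
simple modulo its center, and has no proper noncompact open subgroup
\cite{bt,prasad}. The image of $N_p$ in $\mathbf S(\Q_p)$ is open, lies
in $S^+=\prod S_i^+$, and is unbounded in each simple quotient. So it
meets each $S_i^+$ in an open normal subgroup, and hence equals $S^+$.

Put $U=\mathbf U(\Q_p)$, and let $V_0$ be the image of $N_p\cap U$ in
the vector space $V=U/[U,U]$. It is an open $S^+$-invariant subgroup, so
it contains every vector contracted by an element of $S^+$. Hence it
contains the sum $V_1$ of the nontrivial irreducible submodules. The
quotient $V/V_1$ is the abelianization of $\mathbf N$, and $N_p$ maps
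onto it because the images of the one-parameter groups span it. Since
$S^+$ is perfect, $N_p\cap U$ also maps onto $V/V_1$. Thus $V_0=V$, and
$U\subset N_p$ because $U$ is nilpotent. So $N_p$ has finite index.

In both cases it follows that $N_v$ is generated by the exponentials of
all nilpotent elements of $\fn_v$. This gives the last assertion.
\end{proof}

\begin{notnonly}
Suppose $G$ is compactly generated. Choose a finite set $S\ni\infty$
with
\[
G\subset\GL(d,\Q_S)\times D,\qquad D=\prod_{p\notin S}\GL(d,\Z_p).
\]
The projection $G'$ of $G$ to $\GL(d,\Q_S)$ is closed, and the kernel
$G\cap D$ is compact. Put
\[
N=G^+=\prod_{v\in S}N_v,\qquad \fn=\prod_{v\in S}\fn_v,
\]
and let $H$ be the normalizer of $N$ in $\GL(d,\Q_S)$. By
Lemma~\ref{plus}, $N$ and $H$ are virtually algebraic, and
$N\subset G'\subset H$.
\end{notnonly}

\begin{prop}\label{sin}
If $G$ is compactly generated, then:
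\begin{enumerate}
\item $G$ acts on each $\fg_v/\fn_v$ through a relatively compact group;
\item $G/N$ has a neighborhood base at $e$ consisting of
conjugation-invariant sets.
\end{enumerate}
\end{prop}

\begin{proof}
There is a natural homomorphism from $G'$ to the quotient by $G\cap D$
of the normalizer of $G\cap D$ in $D$. This quotient is profinite, so
the homomorphism is trivial on divisible subgroups. Hence every
unipotent one-parameter subgroup of $G'$ already lies in $G$.

Like every closed subgroup of $\GL(d,\Q_S)$, the group $G'$ is locally
the direct product of the Lie groups $G'\cap\GL(d,\Q_v)$
\cite[\S1]{ratner}. Let $\fg'_v\supset\fg_v$ be their Lie algebras. We
claim that $G'$ acts on $\fg'_v/\fn_v$ through a relatively compact
group.

Let $v=p$, and suppose that $g\in G'$ and $x\in\fg'_p$ satisfy
$\Ad(g^k)x\to0$. Then $x$ is nilpotent. For each $t\in\Q_p$ we have
$g^k\exp(tx)g^{-k}\in G'$ for large $k$, so $\exp(tx)\in G'$. Thus
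$x\in\fn_p$. It follows that all eigenvalues of all elements of $G'$ on
$\fg'_p/\fn_p$ have absolute value~$1$. A compactly generated $p$-adic
linear group with this property is bounded \cite{parreau}.

Let $v=\infty$, and let $\fr$ be the radical of $\fg'_\infty$. By Lie's
theorem, the nilpotent elements of $\fr$ form the common kernel $\fr_0$
of the finitely many weights of $\fr$ on $\C^d$. Moreover
$[\fg'_\infty,\fr]\subset\fr_0\subset\fn_\infty$. Each noncompact simple
ideal of a Levi subalgebra is spanned by nilpotent matrices. So
$\fg'_\infty/\fn_\infty$ is the sum of a compact semisimple algebra and
a center that is a quotient of $\fr/\fr_0$. The first summand has a
compact automorphism group. On the second, $G'$ acts through a finite
group, since it permutes the weights. This proves the claim. Item (i)
follows, the case $v\notin S$ being trivial.

The Lie algebra of $G'/N$ therefore has arbitrarily small invariant
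neighborhoods of $0$. Near $0$ the exponential map is equivariant for a
compact generating set, so $G'/N$ has small invariant neighborhoods.
So does the closed subgroup $G/N$ of $(G'/N)\times D$.
\end{proof}

\subsection{The coadjoint action}

\begin{prop}\label{coad}
If $G$ is compactly generated, the following are equivalent:
\begin{enumerate}
\item $G$ acts amenably on $\fg^*$;
\item $G$ acts amenably on $\fn^*$;
\item $G/N$ acts amenably on $\fn^*/N$.
\end{enumerate}
\end{prop}

\begin{proof}
The restriction map $\fg^*\to\fn^*$ is the quotient by
$W=(\fg/\fn)^*$. By Proposition~\ref{sin}(i) and the compactness of $D$,
the group $W$ has a F{\o}lner sequence of $G$-invariant compact sets,
each the product of a Euclidean ball and a compact subgroup. Averaging
over translations by these sets gives equivariant unital positive maps
on $L^\infty(\fg^*)$. Any point-weak* cluster point is an equivariant
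conditional expectation onto $L^\infty(\fn^*)$. So (i) and (ii) are
equivalent by Lemma~\ref{am}(ii).

For $\xi$ in a Zariski open dense subset of $\fn^*$, the stabilizer
$N_\xi$ has an abelian Lie algebra \cite{dv}. Being virtually algebraic,
it is virtually abelian. The $N$-orbits are locally closed, so (ii) and
(iii) are equivalent by Lemma~\ref{am}(vi).
\end{proof}

\section{Crossed products}
\label{crossed}

In this section $G$ is an arbitrary locally compact group and $N$ is a
closed normal subgroup. Write the center of $L(N)$ as $L^\infty(X)$.
Conjugation makes $X$ a $G/N$-space.

\begin{prop}\label{center}
Suppose that $G/N$ has small invariant neighborhoods.
\begin{enumerate}
\item If $L(N)$ is injective and $X$ is amenable, then $L(G)$ is
injective.
\item If $L(G)$ is injective, then $X$ is amenable.
\item If $G$ is totally disconnected, $K$ is a compact open subgroup,
and $p_KL(G)p_K$ is injective, then $\Am(X)$ contains the central
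support of $p_{K\cap N}$ in $L(N)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By the imprimitivity theorem,
\[
M:=L^\infty(G/N)\rtimes G\cong L(N)\vt B(L^2(G/N)),
\]
so $M$ is injective. The group $G/N$ acts on $M$ by right translation,
and the induced action on the center is the given one on $L^\infty(X)$.
An action is amenable if its restriction to the center is \cite{ad2},
and the crossed product of an injective algebra by an amenable action is
injective \cite{ad1}. Hence
$M\rtimes(G/N)\cong B(L^2(G/N))\vt L(G)$ is injective.

(ii) Let $V_k$ be invariant compact neighborhoods of $e$ in $G/N$ that
decrease to $\{e\}$. The functions
$\varphi_k(g)=|gV_k\cap V_k|/|V_k|$ are positive definite class functions
on $G$, equal to $1$ on $N$. So
\[
E_k(\lambda(g))=\varphi_k(g)\lambda(g)
\]
defines normal unital completely positive maps on $L(G)$. They commute
with $\Ad\lambda(G)$ and are $L(N)$-bimodular.

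Let $\Psi:B(L^2(G))\to L(G)$ be a conditional expectation, and let
$\Theta$ be a point-weak* cluster point of the maps $E_k\circ\Psi$.
Suppose $f_1,f_2\in C_c(G/N)$ have disjoint supports. For large $k$ we
have $f_1E_k(x)f_2=0$ for all $x\in L(G)$, as one checks on
$x=\lambda(g)$. Hence $\Theta$ takes values in
\[
L(G)\cap L^\infty(G/N)'=L(N),
\]
where the equality is again the imprimitivity theorem.

The representation $\lambda|_N$ is the same on each coset of $N$. So
$L^\infty(G/N)$ and $L^\infty(X)$ together generate a copy of
$L^\infty(G/N\times X)$, on which $\Ad\lambda(G)$ acts diagonally. This
algebra commutes with $L(N)$, and $\Theta$ is $L(N)$-bimodular. Therefore
$\Theta$ restricts to an equivariant conditional expectation of
$L^\infty(G/N\times X)$ onto $L^\infty(X)$.

(iii) Now we can take $V_k=N_k/N$, where the $N_k$ are open normal
subgroups of $G$. Then $E_k$ is the conditional expectation onto
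$L(N_k)$. Let $c$ be the central support of $p_K$ in $L(G)$. Since
$cL(G)$ is injective, there is a completely positive $L(G)$-bimodular
map $\Psi:B(L^2(G))\to cL(G)$ with $\Psi(1)=c$.

The element $h_k=E_k(c)$ lies in $L(N_k)$ and is central in $L(G)$. Let
$z_k$ be its support. For $0\le x\le1$ we have
$0\le E_k\Psi(x)\le h_k$. So there is a unique completely positive map
$\Theta_k:B(L^2(G))\to z_kL(N_k)$ with
\[
h_k\Theta_k(x)=E_k\Psi(x).
\]
It is equivariant and $L(N)$-bimodular, and $\Theta_k(1)=z_k$. Since
$h_k\ge E_k(p_K)=[K:K\cap N_k]\inv p_{K\cap N_k}$, we have
$z_k\ge p_{K\cap N_k}$. These projections increase to $p_{K\cap N}$.

A cluster point $\Theta$ of the $\Theta_k$ takes values in
$\bigcap_kL(N_k)=L(N)$. The element $\Theta(1)$ is central in $L(G)$ and
satisfies $p_{K\cap N}\le\Theta(1)\le1$. Its spectral projection $e$ for
the eigenvalue $1$ is thus an invariant projection in $L^\infty(X)$ that
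dominates $p_{K\cap N}$. As in (ii), the map $e\Theta$ shows that the
action on $eL^\infty(X)$ is amenable.
\end{proof}

\section{Orbits and representations}
\label{orbits}

We now compare the center of $L(N)$ with $\fn^*/N$ for virtually
algebraic $N$. The induction changes the acting group, so the statement
must allow a character and an auxiliary space.

\begin{notnonly}
A \emph{datum} $(H,N,\fz,\zeta)$ consists of:
\begin{enumerate}
\item virtually algebraic groups $N$ and $H$, with $N$ normal in $H$;
\item an $H$-invariant subspace $\fz$ of the Lie algebra $\fu$ of the
unipotent radical $U$ of $N$;
\item an $H$-invariant character $\zeta\in\fz^*$.
\end{enumerate}
Let $\fn$ be the Lie algebra of $N$. Invariance implies that $\zeta$ is
trivial on $[\fn,\fz]$, so $\zeta\circ\log$ is a character of
$Z=\exp\fz$. Put
\[
\pi=\Ind_Z^N(\zeta\circ\log),\qquad
\Xi=\{\xi\in\fn^*:\xi|_\fz=\zeta\},
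\]
and write the center of $\pi(N)''$ as $L^\infty(X)$. The affine space
$\Xi$ carries its Haar measure class. Both $X$ and $\Xi/N$ are
$H/N$-spaces.

Let $\KK(N)$ be the countable set consisting of $\{e\}$ and all compact
open subgroups of $N$. For $K\in\KK(N)$, let $X^K\subset X$ be the central
support of the projection onto the $K$-fixed vectors of $\pi$, and put
\[
\Xi^K=\{\xi\in\Xi:\xi(x)=1\text{ for all nilpotent }x\in\fn
\text{ with }\exp x\in K\}.
\]
Thus $X^{\{e\}}=X$ and $\Xi^{\{e\}}=\Xi$.

Finally, let $Y$ be an $H/N$-space. For measurable $B\subset X$ and
$B'\subset\Xi$, put
\begin{align*}
Y[B]&=\{y:(y,x)\in\Am_{H/N}(Y\times X)\text{ for a.e. }x\in B\},\\
Y[B']&=\{y:(y,N\xi)\in\Am_{H/N}(Y\times\Xi/N)\text{ for a.e. }\xi\in B'\}.
\end{align*}
\end{notnonly}

\begin{prop}\label{compare}
For every datum, every $H/N$-space $Y$, and every $K\in\KK(N)$,
\[
Y[\Xi]\subset Y[X]\qquad\text{and}\qquad Y[X^K]\subset Y[\Xi^K].
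\]
\end{prop}

\begin{proof}
We use induction on $\dim\fn-\dim\fz$. Call an $H$-invariant subspace
$\fa$ \emph{isotropic} if $\fz\subset\fa\subset\fu$,
$[\fa,\fa]\subset\fz$, and $\zeta$ is trivial on $[\fa,\fa]$.

\medskip
Case 1. Suppose there is an isotropic $\fa\ne\fz$. Put $A=\exp\fa$ and
$\Omega=\{\eta\in\fa^*:\eta|_\fz=\zeta\}$. Each $\eta\in\Omega$ gives a
character $\chi_\eta=\eta\circ\log$ of $A$. With the stabilizers of
$\eta$ it forms a datum $(H_\eta,N_\eta,\fa,\eta)$, to which the inductive
hypothesis applies. Write $X'$ and $\Xi'$ for the spaces of this datum.

The $H$-orbits in $\Omega$ are locally closed, so $T=\Omega/H$ is
standard. Haar measure on $\Omega$ disintegrates over $T$ into
quasi-invariant measures on the orbits. We claim that $X$ and $\Xi/N$
map invariantly to $T$, and that for almost every orbit $t=H\eta$ the
fibers are
\begin{equation}\label{fibers}
X_t\cong(H/N)\times_{H_\eta/N_\eta}X',\qquad
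(\Xi/N)_t\cong(H/N)\times_{H_\eta/N_\eta}(\Xi'/N_\eta).
\end{equation}

For the first formula, induction in stages gives
\[
\pi\cong\int_\Omega^\oplus\Ind_A^N\chi_\eta\,d\eta.
\]
Thus $\pi(A)''\cong L^\infty(\Omega)$, and its subalgebra
$L^\infty(\Omega/N)$ is central in $\pi(N)''$. Disintegrate $\pi(N)''$ over
$T$. The fiber at $t$ contains $L^\infty(H/H_\eta N)$ equivariantly in its
center. By \cite[Theorem~10.5]{takesaki}, the action of $H$ on this fiber
is induced from the action of $H_\eta N$ on $(\Ind_A^N\chi_\eta)(N)''$.

The representation
$\Ind_A^N\chi_\eta=\Ind_{N_\eta}^N\Ind_A^{N_\eta}\chi_\eta$ contains its
system of imprimitivity in the algebra generated by $A$. By Mackey's
theorem its commutant is isomorphic, $H_\eta$-equivariantly, to the
commutant of $\Ind_A^{N_\eta}\chi_\eta$. So its center is $L^\infty(X')$,
which proves the first formula. The factor representation at a point
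$hx'\in X_t$ is the translate by $h$ of the representation induced from
the one at $x'\in X'$.

For the second formula, let $\Xi_\eta=\{\xi\in\fn^*:\xi|_\fa=\eta\}$. The
part of $\Xi$ over $t$ is $H\times_{H_\eta}\Xi_\eta$. For $a\in\fa$,
$x\in\fn$ and $\xi\in\Xi_\eta$ we have
\[
\xi\bigl(\Ad(\exp a)x\bigr)=\xi(x)\,\eta([a,x]),
\]
because the remaining terms lie in $[\fa,\fa]$. As $a$ varies, the
characters $\eta([a,\cdot\,])$ fill out the annihilator of the Lie algebra
$\fn_\eta$ of $N_\eta$. So restriction to $\fn_\eta$ identifies
$\Xi_\eta/A$ with $\Xi'$, preserving the measure classes. Since
$A\subset N_\eta$, the second formula follows.

By \eqref{fibers} and Lemma~\ref{am}(iii),(iv), for almost every $t$ the
following hold for almost all $y\in Y$, $h\in H$, $x'\in X'$ and
$\xi\in\Xi_\eta$:
\begin{align*}
(y,hx')\in\Am(Y\times X)
&\iff(h\inv y,x')\in\Am(Y\times X'),\\
(y,Nh\xi)\in\Am(Y\times\Xi/N)
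&\iff\bigl(h\inv y,N_\eta(\xi|_{\fn_\eta})\bigr)
\in\Am(Y\times\Xi'/N_\eta).
\end{align*}
On the right the acting group is $H_\eta/N_\eta$. We use Fubini's theorem
freely, discarding null sets of triples $(y,t,h)$.

If $y\in Y[\Xi]$, then $h\inv y\in Y[\Xi']$ for almost all $t$ and $h$.
By induction $h\inv y\in Y[X']$, and so $y\in Y[X]$.

For the second inclusion, put $K_h=h\inv Kh\cap N_\eta\in\KK(N_\eta)$. A
nonzero $K_h$-fixed vector in a representation of $N_\eta$ gives a
nonzero $h\inv Kh$-fixed vector in the induced representation of $N$.
Hence
\[
x'\in(X')^{K_h}\implies hx'\in X^K.
\]
Directly from the definition, for $\xi\in\Xi_\eta$,
\[
h\xi\in\Xi^K\implies\xi|_{\fn_\eta}\in(\Xi')^{K_h}.
\]
Let $y\in Y[X^K]$. The first implication gives $h\inv y\in Y[(X')^{K_h}]$
for almost all $t$ and $h$. Since $\KK(N_\eta)$ is countable, the
inductive hypothesis gives $h\inv y\in Y[(\Xi')^{K_h}]$. The second
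implication now gives $y\in Y[\Xi^K]$.

\medskip
Case 2. Suppose that $\fz$ is the only isotropic subspace. (This includes
the start of the induction.) Put
\[
\fc=\{x\in\fu:[x,\fu]\subset\fz\},\qquad
\fd=\{x\in\fu:\zeta([x,\fc])=1\}.
\]
Both are $H$-invariant subspaces, hence ideals. Since $\fc\cap\fd$ is
isotropic, it equals $\fz$. A nonzero ideal of the nilpotent algebra
$\fu/\fz$ meets its center $\fc/\fz$, so $\fd=\fz$. The bicharacter
$\zeta([\cdot,\cdot])$ is nondegenerate on $\fc/\fz$, so
$\fu=\fc+\fd=\fc$. Thus $\fu/\fz$ is abelian and the bicharacter is
nondegenerate on it.

Let $C$ be as in Lemma~\ref{rigid}. Put $C_1=[C,C]$, which centralizes
$N/U$, and $C_2=[C_1,C_1]$. We show that $C_2$ acts trivially on both $X$
and $\Xi/N$.

By the Stone--von Neumann theorem, $\pi(U)''$ is a type~I factor. So
$\pi(N)''=\pi(U)''\vt P$, where $P$ is the relative commutant, and
$L^\infty(X)$ is the center of $P$. For $n\in N$, choose a unitary
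$w(n)\in\pi(U)''$ that implements conjugation by $n$ on $\pi(U)''$; it is
unique up to a scalar. The unitaries $u(n)=w(n)^*\pi(n)$ generate $P$.
Up to a scalar, $u(n)$ depends only on $nU$, and conjugation by $h\in H$
takes $u(n)$ to $u(hnh\inv)$. So each element of $C_1$ multiplies each
$u(n)$ by a scalar. Therefore $C_2$ acts trivially on $P$, and on $X$.

By nondegeneracy, $U/Z$ acts simply transitively on
$\{\eta\in\fu^*:\eta|_\fz=\zeta\}$, and $Z$ acts trivially on $\Xi$. Fix
such an $\eta$. Then $H=UH_\eta$, and $\Xi/U$ is identified
$H_\eta$-equivariantly with $\{\xi\in\fn^*:\xi|_\fu=\eta\}$. This is an
affine space over $(\fn/\fu)^*$. The group $C_1$ acts trivially on
$\fn/\fu$, so it acts on $\Xi/U$ by translations. Therefore $C_2$ acts
trivially on $\Xi/U$, and on $\Xi/N$.

Let $M$ be the closure of $NC_2$. It is normal in $H$, and $H/M$ is
virtually solvable. With $Y_0=\Am_{M/N}(Y)$, Lemma~\ref{am}(iii),(v)
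gives
\[
\Am_{H/N}(Y\times X)=Y_0\times X,\qquad
\Am_{H/N}(Y\times\Xi/N)=Y_0\times\Xi/N.
\]
So $Y[B]=Y_0$ for every non-null subset $B$ of $X$ or $\Xi$, and the first
inclusion follows.

The second inclusion is trivial if $\Xi^K$ is null. Otherwise
$\zeta\circ\log$ is trivial on $K\cap Z$, so $\pi$ has a nonzero
$K$-fixed vector. Then $X^K$ is not null, and both sides equal $Y_0$.
\end{proof}

\section{Group algebras and Hecke algebras}
\label{main}

\begin{thm}\label{injective}
For a closed subgroup $G$ of $\GL(d,\Ade)$ the following are equivalent:
\begin{enumerate}
\item $L(G)$ is injective;
\item the coadjoint action of $G$ on $\fg^*$ is amenable.
\end{enumerate}
If $G$ is totally disconnected and $K$ is any compact open subgroup,
they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{2}
\item the Hecke von Neumann algebra $p_KL(G)p_K$ is injective.
\end{enumerate}
\end{thm}

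\begin{proof}
Write $G$ as an increasing union of compactly generated open subgroups,
containing $K$ if it is given. Each condition holds for $G$ if and only
if it holds for all of these subgroups. So we may assume that $G$ is
compactly generated, and use the notation $N$, $G'$, $H$ of
Section~\ref{groups}.

Consider the datum $(H,N,0,1)$. Then $L^\infty(X)$ is the center of
$L(N)$, and $\Xi=\fn^*$. The group $G/N$ acts on $X$ and $\Xi/N$ through
$G'/N$, with compact kernel, so these two groups have the same amenable
parts. Let $\Am_X=\Am_{G/N}(X)$, and let $\Am_\Xi$ be the inverse image in
$\Xi$ of $\Am_{G/N}(\Xi/N)$.

Take $Y=H/G'$. Then $Y\times X$ and $Y\times\Xi/N$ are induced from
$G'/N$. By Lemma~\ref{am}(iv), for almost every $h\in H$ and all
$L\in\KK(N)$,
\[
hG'\in Y[X^L]\iff X^{h\inv Lh}\subset\Am_X,\qquad
hG'\in Y[\Xi^L]\iff\Xi^{h\inv Lh}\subset\Am_\Xi.
\]
Fix one such $h$ that also avoids the null sets in
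Proposition~\ref{compare}. Conjugation by $h$ permutes $\KK(N)$, so we
obtain
\begin{align}
\Am_\Xi=\Xi&\implies\Am_X=X,\label{up}\\
X^L\subset\Am_X&\implies\Xi^L\subset\Am_\Xi
\qquad\text{for all }L\in\KK(N).\label{down}
\end{align}
By Proposition~\ref{coad}, condition (ii) says that $\Am_\Xi=\Xi$. By
Proposition~\ref{sin} we may apply Proposition~\ref{center}, and $L(N)$ is
injective because $N$ is virtually algebraic.

Now (ii) implies (i) by \eqref{up} and Proposition~\ref{center}(i).
Conversely, (i) implies (ii) by Proposition~\ref{center}(ii) and
\eqref{down} with $L=\{e\}$. Clearly (i) implies (iii).

Finally assume (iii), and put $L=K\cap N$. Proposition~\ref{center}(iii)
and \eqref{down} give $\Xi^L\subset\Am_\Xi$. The logarithm is a
polynomial on unipotent matrices, so the nilpotent $x\in\fn$ with
$\exp x\in L$ form a bounded set. Since $\fn_\infty=0$, it follows that
$\Xi^L$ is a neighborhood of the trivial character in $\fn^*$.
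Multiplication by scalars in $\Q_S^\times$ commutes with the action of $G$
and preserves the measure class, so it preserves $\Am_\Xi$. Countably
many dilates of $\Xi^L$ cover $\fn^*$. Hence $\Am_\Xi=\Xi$.
\end{proof}

\begin{thm}\label{nuclear}
For a closed subgroup $G$ of $\GL(d,\Ade)$ the following are equivalent:
\begin{enumerate}
\item $C^*(G)$ is nuclear;
\item $C^*_r(G)$ is nuclear;
\item $G/G^+$ is amenable.
\end{enumerate}
If $G$ is totally disconnected and $K$ is any compact open subgroup,
they are also equivalent to each of:
\begin{enumerate}
\setcounter{enumi}{3}
\item $p_KC^*(G)p_K$ is nuclear;
\item $p_KC^*_r(G)p_K$ is nuclear.
\end{enumerate}
If $G$ is compactly generated, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{5}
\item $G$ has a cocompact closed amenable subgroup.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (iii). The group $G^+$ is the restricted product of the $N_v$. By
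Lemma~\ref{plus} it is an increasing union of open subgroups, each the
product of a virtually algebraic group and a compact group. So
$C^*(G^+)$ is nuclear. The algebra $C^*(G)$ is a twisted crossed product
of $C^*(G^+)$ by the amenable group $G/G^+$, so it is nuclear
\cite[Proposition~14]{green}. Thus (iii) implies (i). Passing to
quotients and corners, (i) implies (ii) and (iv), and (iv) implies (v).

Assume (ii) or (v). We prove (iii). The hypothesis passes to compactly
generated open subgroups $G_i$, which we take to contain $K$ in case (v).
The group $G/G^+$ is an increasing union of open subgroups that are
quotients of the $G_i/G_i^+$. So we may assume that $G$ is compactly
generated.

Let $U$ be the unipotent radical of $N=G^+$. It is amenable and normal
in $G$, so the regular representation of $G/U$ factors through
$C^*_r(G)$. Hence $L(G/U)$ is injective in case (ii), and its corner at
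$KU/U$ is injective in case (v). Apply Proposition~\ref{center} to the
normal subgroup $N/U$ of $G/U$. It shows that $G/N$ acts amenably on a
nonzero direct summand of the center of $L(N/U)$. By Lemmas~\ref{rigid}
and~\ref{plus}, a closed subgroup of finite index in $G/N$ acts trivially
on that center. A trivial action is amenable only if the group is, so
$G/N$ is amenable.

Finally let $G$ be compactly generated. It acts on the compact space of
tuples of minimal parabolic $\Q_v$-subgroups of the Zariski closures of
the $N_v$. The subgroup $N$ acts transitively on this space, with
amenable stabilizers \cite{bt}. So a stabilizer in $G$ is cocompact, and
is an extension of $G/N$ by an amenable group. Thus (iii) implies (vi).

Conversely, (vi) gives a cocompact closed amenable subgroup of $G/N$. By
Proposition~\ref{sin}(ii), this subgroup and $G/N$ are both unimodular.
So the subgroup has finite covolume, and $G/N$ is amenable.
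\end{proof}

\section{Examples}
\label{examples}

For $\Gamma<\GL(d,\Q)$ we take $\Lambda=\Gamma\cap\GL(d,\Z)$, and let $G$
be the closure of $\Gamma$ in $\GL(d,\Ade_f)$. By
Theorems~\ref{injective} and~\ref{nuclear}, the answers are the same for
every congruence subgroup of $\Lambda$, and for the full and the reduced
$C^*$-algebra. If $\Gamma\subset\GL(d,\Z[p\inv])$, we may use the closure
in $\GL(d,\Q_p)$ instead.

\begin{ex}\label{plane}
Let $\Gamma=\Q^2\rtimes\Delta$, where $\Delta$ is any subgroup of
$\GL(2,\Q)$. This includes the pairs of \cite{klq2} in which $R$ is not
normal. The Hecke von Neumann algebra is always injective.

Indeed, $\Q_S^2\rtimes\GL(2,\Q_S)$ has a conull orbit in $(\Q_S^2)^*$, with
solvable stabilizers. By Lemma~\ref{am} the group
$\Ade_f^2\rtimes\GL(2,\Ade_f)$ therefore acts amenably on $(\Ade_f^2)^*$,
and so does its closed subgroup $G$. This space is a factor of $\fg^*$.

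The same argument applies to $\Z[p\inv]^2\rtimes\Delta$ for
$\Delta<\GL(2,\Z[p\inv])$. Here let $\overline\Delta$ be the closure of
$\Delta$ in $\GL(2,\Q_p)$. The group $\overline\Delta{}^+$ is trivial,
unipotent, or $\SL(2,\Q_p)$. So the Hecke $C^*$-algebra is nuclear if and
only if $\overline\Delta$ is amenable or contains $\SL(2,\Q_p)$.
\end{ex}

\begin{ex}\label{algebraic}
Let $\Gamma=\mathbf G(\Q)$, where $\mathbf G$ is a connected linear
algebraic group over $\Q$.

\begin{prop}
The Hecke $C^*$-algebra of $\mathbf G(\Q)$ is nuclear if and only if
$\mathbf G$ has no $\Q$-simple adjoint quotient $\mathbf S$ with
$\mathbf S(\R)$ compact.
\end{prop}

\begin{proof}
Suppose $\mathbf S$ is such a quotient. Then $\mathbf S(\Q)$ is discrete
in $\mathbf S(\Ade_f)$, so $G$ maps continuously to the discrete group
$\mathbf S(\Q)$. This group has no nontrivial unipotent elements, so the
map kills $G^+$. Its image is Zariski dense, and so contains a nonabelian
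free group by the Tits alternative. Hence $G/G^+$ is not amenable.

Suppose there is no such quotient. Let $\widetilde{\mathbf G}$ be the
semidirect product of the unipotent radical of $\mathbf G$ with the simply
connected cover of the derived group of a Levi subgroup. By strong
approximation \cite[Chapter~7]{pr}, $G$ contains the image $J$ of
$\widetilde{\mathbf G}(\Ade_f)$. The closure of $J$ contains $[G,G]$.
Simply connected isotropic $p$-adic simple groups are generated by
unipotent elements, and anisotropic factors occur at only finitely many
primes \cite{pr}. So the image of $J$ in $G/G^+$ is compact, and $G/G^+$
is compact-by-abelian.
\end{proof}

This covers the $ax+b$-groups of all number fields and the groups
$\mathrm M(n,\Q)\rtimes\GL(n,\Q)$.
\end{ex}

\begin{ex}
Let $\Gamma=\Q^n\rtimes\SO(n,\Q)$, where the quadratic form is the sum of
squares. By Example~\ref{algebraic}, the Hecke $C^*$-algebra is nuclear
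exactly when $n\le2$. The von Neumann algebra is injective exactly when
$n\le3$.

To see this, note that $G=\Ade_f^n\rtimes\SO(n,\Q)$ with $\SO(n,\Q)$
discrete, so we must decide whether $\SO(n,\Q)$ acts amenably on
$\Ade_f^n$. For $n\le3$ and a finite set $S$ of primes, the group
$\SO(n,\Q_S)$ acts on $\Q_S^n$ with locally closed orbits and abelian
generic stabilizers. Lemma~\ref{am} then gives amenability.

Let $n\ge4$ and let $p$ be odd. If the action were amenable, then
integrating over $\Z_\ell^n$ at the primes $\ell\ne p$ would show that
$\SO(n,\Z[p\inv])$ acts amenably on $\Q_p^n$. This group is a lattice in
$\SO(n,\Q_p)$. By Lemma~\ref{am}(iv) and (ii), $\SO(n,\Q_p)$ would act
amenably too. But the vectors near a standard basis vector have
stabilizer isomorphic to the nonamenable group $\SO(n-1,\Q_p)$.
\end{ex}

\begin{ex}\label{heis}
For a commutative ring $R$, let $\mathrm{Heis}(R)$ be $R^2\times R$ with
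the product $(x,s)(y,t)=(x+y,s+t+\det(x,y))$. Let
$\Delta<\SL(2,\Z[p\inv])$ be a nonabelian free group that is discrete in
$\SL(2,\Q_p)$. Put $\Gamma=\mathrm{Heis}(\Z[p\inv])\rtimes\Delta$, with its
standard embedding in $\GL(4)$. Then
$G=\mathrm{Heis}(\Q_p)\rtimes\Delta$ and $N=\mathrm{Heis}(\Q_p)$.

Almost every $N$-orbit in $\fn^*$ is determined by its restriction to the
center, and so is fixed by $\Delta$. By Proposition~\ref{coad} and
Theorem~\ref{injective}, the Hecke von Neumann algebra is not injective.
For the quotient $\Z[p\inv]^2\rtimes\Delta$ it is injective, by
Example~\ref{plane}.

Now divide $G$ by the compact central subgroup $\Z_p$. The Hecke von
Neumann algebra is unchanged, so $L(G/\Z_p)$ is not injective. But
$G/\Z_p$ is a $p$-adic Lie group with Lie algebra $\Q_p^2$. Its coadjoint
action factors through $\Delta$ with amenable kernel, and is amenable.
Thus linearity cannot be dropped from Theorem~\ref{injective}. In
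particular, the criterion for a Hecke pair has to be applied to the
linear closure of $\Gamma$, and not to its Schlichting completion.
\end{ex}

\end{document}
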